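# McKean–Vlasov SDEs: Measure Dependent Lyapunov Conditions Are Necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove converse Lyapunov theorems for McKean–Vlasov SDEs on a domain, with continuous coefficients that may be unbounded and degenerate. We assume a drift bound for the equation with frozen measure argument, which does not restrict the strength of the interaction. Each of non-explosion, pathwise uniqueness, ultimate boundedness and ergodicity is then *equivalent* to the existence of a smooth Lyapunov functional on a space of measures. We also prove that a coercive nonlinear Lyapunov functional yields a stationary solution, without uniqueness, ellipticity or convexity. Finally, we answer a question of Hammersley, Šiška and Szpruch on particle approximations. Their Lyapunov condition alone does not imply tightness. Under the frozen bound it does, and for noise of moderate growth the particles obey a Lyapunov estimate for times exponential in their number.

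## 1 Introduction

Let $D\subseteq\mathbb R^d$ be open and let $w$ be a Wiener process in $\mathbb R^{d'}$. This article concerns the $D$-valued McKean–Vlasov SDE
$$dx_t=b(x_t,\mathscr L(x_t))\,dt+\sigma(x_t,\mathscr L(x_t))\,dw_t,\tag{1.1}$$
where $\mathscr L(x)$ is the law of $x$. Write $\mu(\varphi)=\int\varphi\,d\mu$ and
$$L_\mu\varphi=b(\cdot,\mu)\cdot\partial_x\varphi+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(\cdot,\mu)\,\partial_x^2\varphi\big).$$
The marginal laws satisfy the nonlinear Fokker–Planck–Kolmogorov equation
$$\mu_t(\varphi)=\mu_s(\varphi)+\int_s^t\mu_r(L_{\mu_r}\varphi)\,dr,\qquad\varphi\in C_c^2(D).\tag{1.2}$$
A functional $F$ with linear derivative $f(\mu,x)=\frac{\delta F}{\delta\mu}(\mu,x)$ changes along (1.2), at least formally, at the rate
$$\mathcal GF(\mu)=\mu\big(L_\mu f(\mu,\cdot)\big).\tag{1.3}$$

Beyond the Lipschitz theory [Sz], Funaki [Fu] and Gärtner [Ga] studied (1.1) with Lyapunov functions of the state, that is, with linear $F$. Hammersley, Šiška and Szpruch [HSS] allowed nonlinear $F(\mu)=\int v(x,\mu)\,\mu(dx)$. Their integrated condition reads
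$$\mathcal GF\le m_1F+m_2,\qquad F(\mu)\ge\mu(V),\tag{1.4}$$
for compactly supported $\mu$, where $V$ tends to infinity at the boundary of $D$. They also gave a Lyapunov criterion for uniqueness, stated on couplings. Further sufficient conditions appear in [LM, Ma, LL].

The aim of this article is to settle three questions left by that work.

1. *Is the method complete?* If an equation is non-explosive, or has unique solutions, or is ergodic, must a Lyapunov functional exist that proves it?
2. *Does a Lyapunov functional give a stationary solution?* Theorem 4.1 of [HSS] produces, under a Feller hypothesis, an invariant probability on the space of laws. Such a probability may be carried by a periodic orbit, and periodic orbits do occur [Sc].
3. *Are the particle approximations tight under (1.4)?* This is raised in [HSS, Section 1.1].

Stationary solutions are usually found as fixed points of the map sending $\mu$ to an invariant law of $L_\mu$. This requires a pointwise drift condition that preserves a moment ball [Zh, BSY, HWX]. Ergodicity is typically proved by contraction, for weak interaction [Wa, LM], or locally, by linearisation [Co]. I know of no necessary and sufficient Lyapunov criterion for any of these properties of (1.1).

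For ordinary differential equations and inclusions, converse theorems are classical. See [Ok] for uniqueness, [AS] for non-explosion, [Mas, Ku, CLS, TP] for stability and [Con] for recurrence. Infinite dimensional versions such as [MW] give Lipschitz functions for Lipschitz flows. They do not give a functional to which (1.3) applies.

There are two obstacles to obtaining one. First, solutions need not be unique or differentiable in their initial law, so a functional defined through the flow has no regularity. Second, a vanishing amount of mass far away can carry a finite part of $\mu(V)$. The natural measure of size is therefore discontinuous in the topology in which moment balls are compact.

### 1.1 Main Contributions

The first contribution is a positive answer to Question 1, under a bound on each frozen operator $L_\mu$. Theorem 2.6 characterises non-explosion, ultimate boundedness and ergodicity. Theorem 3.1 characterises pathwise uniqueness. With continuity alone, Theorem 4.1 gives every equation a smooth "free energy" on each moment ball, strictly decreasing off the chain recurrent set.

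All of these follow from one barrier lemma, Lemma 2.10. We add to the state an upper bound for $\mu(V)$, which makes the phase space locally compact. We then project onto finitely many moments and smooth the indicator of a reachable set. Thickening a vector field before mollifying is an idea from [Ku, CLS, TP, Kr]. Integrating in time goes back to [Mas], and cylindrical auxiliary functionals are used for the Navier–Stokes equations in [RT].

The second contribution is Theorem 4.3, which answers Question 2 for functionals with a coercive derivative. Together with the converse theorem, it shows that ultimate boundedness of the individual solutions already forces a stationary one.

The third contribution is the answer to Question 3. It is negative in general, even for additive noise (Theorem 5.3), and positive under the frozen bound (Theorem 5.2).

### 1.2 Motivating Examples

Nonlinear functionals are useful even without interaction. The equation $dx_t=\sqrt{|x_t|}\,dw_t$ has pathwise uniqueness [YW]. No $C^2$ function of $x-y$ certifies this in the manner of [HSS], but a smooth nonlinear functional of the joint law does. See Example 3.2.

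Next, consider
$$dx_t=\big(1-\mathbb E|x_t|^2\big)x_t\,dt+\beta(x_t,\mathscr L(x_t))\,dt+dw_t\tag{1.5}$$
in $\mathbb R^d$, with $\beta$ continuous and $|\beta|\le d/4$. The frozen diffusion is transient whenever the second moment is below one. Example 4.5 obtains a stationary solution from a functional that is nonlinear in the second and fourth moments.

## 2 Converse Results

Fix $V\in C^2(D)$, $V\ge1$, whose sublevel sets are compact subsets of $D$. Put
$$K_R=\{\mu\in\mathcal P(D):\mu(V)\le R\},\qquad\mathcal P_V=\bigcup_RK_R.$$
Measures always carry the weak topology, with a bounded metric $\mathsf d$. Each $K_R$ is compact, and $\mu\mapsto\mu(V)$ is lower semicontinuous. A set of measures is *bounded* if it lies in some $K_R$.

### 2.1 Assumptions and Main Result

**Assumption 2.1 (Continuity).** The coefficients $b,\sigma$ are defined on $D\times\mathcal P_V$ and are continuous on $D\times K_R$ for each $R$.

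**Assumption 2.2 (Frozen bound).** There are functions $\theta\ge0$ and $\lambda$ on $\mathcal P_V$, continuous on each $K_R$, such that
$$L_\mu V(x)\le\theta(\mu)-\lambda(\mu)V(x),\qquad x\in D,\ \mu\in\mathcal P_V.$$

**Remark 2.3.** Nothing is assumed about the growth of $\theta$ or $\lambda$, so these assumptions allow explosion.

(i) Suppose $b,\sigma$ are continuous on $\mathbb R^d\times\mathcal P_p(\mathbb R^d)$, and that $x\cdot b$ and $|\sigma|^2$ are at most $c(\mu(|x|^p))(1+|x|^2)$ for an arbitrary continuous function $c$. Then both assumptions hold with $V=(1+|x|^2)^{q/2}$, $q>p$.

(ii) Suppose Assumption 2.1 holds and $L_\mu V\le c_R-2\lambda_0V$ on $K_R$, with $\lambda_0>0$ and arbitrary constants $c_R$. Then Assumption 2.2 holds with $\lambda=\lambda_0$ and $\theta(\mu)=\sup_x(L_\mu V+\lambda_0V)^+$. This $\theta$ is continuous on $K_R$, because the supremum may be taken over a fixed compact set.

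**Definition 2.4.** A *solution* on an interval is a continuous curve $(\mu_t)$ satisfying (1.2), with $\mu_t(V)$ locally bounded. It *explodes* if it is defined on $[0,T)$, $T<\infty$, and is unbounded.

The equation is *dissipative* if no solution explodes and there is $R_0$ such that every solution on $[0,\infty)$ satisfies $\limsup_{t\to\infty}\mu_t(V)\le R_0$.

It is *ergodic with limit* $\mu_*$ if, in addition, $\mathsf d(\mu_t,\mu_*)\to0$ uniformly over the solutions starting in any given bounded set.

The *attractor* $\mathcal A$ is the set of values $\mu_0$ of bounded solutions on $(-\infty,0]$.

Under our assumptions, solutions are exactly the marginal flows of weak solutions to (1.1) with locally bounded $\mathbb EV(x_t)$ (Lemma A.2). A solution starts from every point of $\mathcal P_V$ and can be continued until it explodes (Lemma 5.1, whose proof does not use Section 2.2). Uniqueness is not assumed.

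Set $\varphi_0=V$. Fix $\varphi_1,\varphi_2,\ldots\in C_c^\infty(D)$ such that each function in $C_c^2(D)$ is a $C^2$ limit of a sequence of these with supports in a common compact set.

**Definition 2.5.** A functional is *cylindrical* if
$$F(\mu)=G\big(\mu(\varphi_0),\dots,\mu(\varphi_n)\big),\qquad G\in C^\infty(\mathbb R^{n+1}),\quad\partial_0G\ge0.$$
In this case $\mathcal GF(\mu)=\sum_i\partial_iG\;\mu(L_\mu\varphi_i)$, with values in $[-\infty,\infty)$. Put
$$[F]_R=\sup_{\mu\in K_R}\Big(|G|+\sum_i|\partial_iG|a_i+\sum_{i,j}|\partial_{ij}G|a_ia_j\Big).$$
Here $a_0=1$, and for $i\ge1$,
$$a_i=\|\varphi_i\|_{C^2}\sup_{\operatorname{supp}\varphi_i\times K_R}\big(1+|b|+|\sigma|^2\big).$$
A *moment functional* is a sum $F=\sum_kF_k$ of cylindrical functionals with $\sum_k[F_k]_R<\infty$ for all $R$. We set $\mathcal GF=\sum_k\mathcal GF_k$. Time dependence is allowed by treating $t$ as a further coordinate.

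A moment functional is bounded and lower semicontinuous on each $K_R$. Any sequence of cylindrical functionals sums to a moment functional after multiplication by sufficiently small positive constants.

**Theorem 2.6.** *Let Assumptions 2.1 and 2.2 hold.*

*(i) No solution explodes if and only if there is a moment functional $F\ge1$, with bounded sublevel sets, such that $\mathcal GF\le F$.*

*(ii) Let $\lambda>0$. The equation is dissipative if and only if there are a moment functional $F\ge0$ and a constant $C$ such that*
$$F(\mu)\ge\mu(V)-C,\qquad\mathcal GF\le-F.\tag{2.1}$$
*In that case $F$ can be chosen to vanish exactly on $\mathcal A$.*

*(iii) Let $\lambda>0$. The equation is ergodic with limit $\mu_*$ if and only if (2.1) holds for a moment functional $F\ge0$ that vanishes exactly at $\mu_*$.*

**Remark 2.7.** In (ii), $F+C$ satisfies (1.4) with $m_1=-1$. In (i), $F$ satisfies (1.4) after $V$ is replaced by a suitable concave function of $V$, by Jensen's inequality.

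The functional constructed in (i) depends on finitely many moments on each $K_R$. The one in (ii) does so on each set $K_R\cap\{F\ge\varepsilon\}$.

The construction uses compactness, so it gives neither explicit functionals nor a rate of convergence in $\mathsf d$. We do not claim a converse at infinity without Assumption 2.2.

### 2.2 Proof of the Converse Results

Let
$$X=\{(m,\mu)\in\mathbb R\times\mathcal P(D):\mu(V)\le m\},\qquad X_R=X\cap\{m\le R\}.$$
The sets $X_R$ are compact. A *trajectory* is a curve $\xi_t=(m_t,\mu_t)$ starting in $X$, where $\mu$ is a solution and
$$\dot m_t=\theta(\mu_t)-\lambda(\mu_t)m_t.\tag{2.2}$$
By Lemma A.1, trajectories remain in $X$.

The coordinates $m,\mu(\varphi_1),\mu(\varphi_2),\ldots$ determine the topology of $X_R$. Their velocities,
$$\Xi_0=\theta(\mu)-\lambda(\mu)m,\qquad\Xi_i=\mu(L_\mu\varphi_i)\quad(i\ge1),$$
are continuous on $X_R$. By the Arzelà–Ascoli theorem, any sequence of trajectories in $X_R$ therefore has a subsequence converging locally uniformly to a trajectory. We call this fact *compactness*.

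For a smooth function $G$ of finitely many coordinates, put $\bar{\mathcal G}G=\sum_i\Xi_i\,\partial_iG$. If $\partial_0G\ge0$ and $F(\mu)=G(\mu(V),\mu)$, Assumption 2.2 gives
$$\mathcal GF(\mu)\le\bar{\mathcal G}G(\mu(V),\mu).\tag{2.3}$$

**Lemma 2.8.** *Suppose no solution explodes. For all $R$ and $T$, the trajectories starting in $X_R$ remain in some $X_{R'}$ up to time $T$.*

*Proof.* Otherwise there are trajectories $\xi^j$ from $X_R$ that reach the level $m=j$ before time $T$. For each integer $M>R$, stop them when they first reach $m=M$. Compactness and a diagonal argument give a trajectory on $[0,\tau)$, $\tau\le T$, along which $m$ is unbounded. If $\mu_t(V)$ were bounded, the linear equation (2.2) would have bounded coefficients and $m$ would be bounded. So $\mu$ explodes, a contradiction. ∎

**Lemma 2.9.** *Suppose that $\lambda>0$ and that the equation is dissipative. There is a continuous $\rho:X\to[0,\infty)$, nondecreasing in $m$, with the following properties.*

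*(a) We have $\rho\ge m-R_*$ for some $R_*$, and $\rho(\mu(V),\mu)=0$ if and only if $\mu\in\mathcal A$.*

*(b) We have $\rho(\xi_t)\to0$, uniformly over the trajectories starting in any $X_R$.*

*(c) There is an increasing sequence $(r_k)_{k\in\mathbb Z}$, with limits $0$ and $\infty$, such that trajectories starting in $\{\rho\le r_k\}$ remain in $\{\rho<r_{k+1}\}$.*

*Proof.* Put $R_1=1+\max_{K_{R_0+1}}\theta\big/\min_{K_{R_0+1}}\lambda$. By (2.2), every global trajectory enters $\{m<R_1\}$. The entrance time from $X_R$ is bounded by some $T_R$. Otherwise Lemma 2.8 and compactness would give a global trajectory that never enters.

Let $R_*$ bound $m$ along trajectories from $X_{R_1}$ up to time $T_{R_1}$. By considering the last visit to $X_{R_1}$, we see that trajectories from $X_R$ lie in $X_{R_*}$ after time $T_R$. By Lemma 2.8 they are also uniformly bounded for all time.

Let $\hat{\mathcal A}$ be the set of values $\xi_0$ of bounded trajectories on $(-\infty,0]$. Such trajectories lie in $X_{R_*}$. Hence $\hat{\mathcal A}$ is compact and forward invariant.

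Suppose the $\xi^j$ start in $X_R$ and $t_j\to\infty$. Compactness, applied to $\xi^j_{t_j+\cdot}$, shows that every subsequence of $\xi^j_{t_j}$ accumulates in $\hat{\mathcal A}$. In particular, $\hat{\mathcal A}$ is nonempty.

A bounded solution on $(-\infty,0]$ lifts to a bounded trajectory through
$$m_t=\int_{-\infty}^t\theta(\mu_s)\,e^{-\int_s^t\lambda(\mu_r)\,dr}\,ds,$$
and $m_t\ge\mu_t(V)$ by Lemma A.1. So $\hat{\mathcal A}$ projects onto $\mathcal A$. Define
$$\rho(m,\mu)=\min_{(m',\mu')\in\hat{\mathcal A}}\big[\mathsf d(\mu,\mu')+(m-m')^+\big].$$
Properties (a) and (b) follow.

The set $\{\rho=0\}$ is forward invariant, because (2.2) preserves order. We claim that for each $r>0$, trajectories starting with $\rho$ small enough remain in $\{\rho<r\}$. If not, there are trajectories with $\rho(\xi^j_0)\to0$ and $\rho(\xi^j_{t_j})\ge r$. By (b) the times $t_j$ are bounded, and a limit trajectory leaves $\{\rho=0\}$, a contradiction.

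Now put $r_0=1$. Choose $r_k$ for $k<0$ using this claim, and for $k>0$ using uniform boundedness. ∎

The next lemma is the main tool. For $\eta=(t,m,\mu)$, write
$$\pi_n\eta=\big(t,m,\mu(\varphi_1),\dots,\mu(\varphi_n)\big),\qquad\Xi^n(\eta)=(1,\Xi_0,\dots,\Xi_n).$$

**Lemma 2.10 (Barriers).** *Let $A\subset[0,T]\times X$ be compact. Let $B\subset[0,T]\times X$ be closed, stable under increasing $m$, and contain all points with $m\ge R$. Suppose that no trajectory satisfies $(s,\xi_s)\in A$ and $(s',\xi_{s'})\in B$ with $s\le s'$.*

*Then there are $n$ and a smooth $W:\mathbb R^{n+2}\to[0,1]$, nondecreasing in $m$, such that*
$$W=0\text{ near }\pi_nA,\qquad W=1\text{ near }\pi_nB,\qquad\partial_tW+\bar{\mathcal G}W\le0\ \text{ on }[0,T]\times X.$$

*The following local version needs only Assumption 2.1. If $A,B\subset[0,T]\times K_R$ are compact and no solution with values in $K_R$ leads from $A$ to $B$, then the same conclusion holds on $[0,T]\times K_R$, with $W$ independent of $m$.*

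*Proof.* Let $Y=[0,T]\times X_{R+2}$, which contains $A$. Use the maximum norm on $\mathbb R^{n+2}$, and allow two kinds of moves there.

* A *step* goes from $z$ to $z+h\,\Xi^n(\eta)$, where $h>0$ and $\eta\in Y$. The whole segment must lie in the open ball of radius $1/n$ about $\pi_n\eta$.
* A *drop* decreases the $m$-coordinate.

Let $O_n$ be the set of points reachable by finitely many moves from the open $1/n$-neighbourhood of $\pi_nA$. This set is open, because a finite sequence of moves can be translated slightly.

*First step: for some $n$, the set $O_n$ misses the $1/n$-neighbourhood of $\pi_n(B\cap Y)$.*

Suppose not. For each $n$, choose a sequence of moves starting within $1/n$ of $\pi_n\alpha_n$ and ending within $1/n$ of $\pi_n\beta_n$, where $\alpha_n\in A$ and $\beta_n\in B\cap Y$.

Steps have unit speed in the time coordinate. So the moves form a curve $z^n(t)$, $t\in[s_n,s_n']$, with downward jumps in its $m$-coordinate $z_0^n$. Let $\mu^n_t\in K_{R+2}$ be the measure used in the step at time $t$. For $1\le i\le n$ and all but finitely many $t$,
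$$\dot z_i^n(t)=\mu^n_t(L_{\mu^n_t}\varphi_i),\qquad|z_i^n(t)-\mu^n_t(\varphi_i)|<1/n.\tag{2.4}$$
Moreover, in the sense of measures,
$$dz_0^n\le\big(\theta(\mu_t^n)-\lambda(\mu_t^n)z_0^n+C/n\big)\,dt.\tag{2.5}$$

Extend the curves by constants outside $[s_n,s_n']$. For fixed $i\ge1$, the $z_i^n$ are uniformly Lipschitz. Pass to a subsequence along which each of them converges uniformly, to $z_i$ say, and along which
$$\alpha_n\to(s,m,\nu)\in A,\qquad\beta_n\to(s',m',\nu')\in B.$$

Let $s<t<s'$. By (2.4), every accumulation point of $\mu_t^n$ in the compact set $K_{R+2}$ has moments $z_i(t)$. Hence $\mu_t^n$ converges to some $\mu_t$. Put $\mu_s=\nu$ and $\mu_{s'}=\nu'$; these agree if $s=s'$. Then $\mu_t(\varphi_i)=z_i(t)$ on $[s,s']$, so $\mu$ is continuous.

Dominated convergence in (2.4) gives (1.2) for each $\varphi_i$, and hence for all test functions. Thus $\mu$ is a solution.

Let $m_t$ solve (2.2) with $m_s=m$. Multiplying (2.5) by its integrating factor and passing to the limit gives $m'\le m_{s'}$. Since $B$ is stable under increasing $m$, we get $(s',m_{s'},\mu_{s'})\in B$. This contradicts the hypothesis.

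*Second step: smoothing.*

Fix $n$ as in the first step. Let $W_0$ be the convolution of the indicator of $\mathbb R^{n+2}\setminus O_n$ with a smooth probability density supported in the ball of radius $1/(3n)$. Then $W_0=0$ near $\pi_nA$ and $W_0=1$ near $\pi_n(B\cap Y)$. Since $O_n$ is stable under drops, $W_0$ is nondecreasing in $m$.

Let $\eta\in Y$, and let $h>0$ be small. If $|z-\pi_n\eta|\le1/(3n)$ and $z\in O_n$, then $z+h\,\Xi^n(\eta)\in O_n$. Consequently
$$W_0\big(\pi_n\eta+h\,\Xi^n(\eta)\big)\le W_0(\pi_n\eta).$$
Letting $h\downarrow0$ gives the differential inequality on $Y$.

Finally, put $W=1-(1-W_0)\chi(m)$, where $\chi$ is smooth and nonincreasing, equal to $1$ for $m\le R+\frac12$ and to $0$ for $m\ge R+1$. Near the points of $\pi_n([0,T]\times X)$ with $m\le R$, we have $W=W_0$. Near those with $m\ge R$, we have $W=1$. This proves the first assertion.

For the local version, take $Y=[0,T]\times K_R$ and omit the coordinate $m$, the drops and $\chi$. ∎

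*Proof of Theorem 2.6.*

**Sufficiency.** By Lemma A.1, $\mathcal GF\le cF$ implies $F(\mu_t)\le e^{ct}F(\mu_0)$ along every solution. This gives sufficiency in (i) and (ii). In (iii), solutions from a bounded set stay in some $K_{R}$, and $F(\mu_t)\to0$ uniformly. Since $F$ is lower semicontinuous on this compact set and vanishes only at $\mu_*$, uniform convergence to $\mu_*$ follows.

**Necessity in (i).** For $k\ge1$, Lemma 2.8 gives $R_k$ such that Lemma 2.10 applies with
$$T=k,\qquad A=[0,k]\times X_k,\qquad B=[0,k]\times\{m\ge R_k\}.$$
Let $W_k$ be the resulting barrier, and put $h_k=\int_0^ke^{t-k}W_k(t,\cdot)\,dt$. Integration by parts gives
$$\bar{\mathcal G}h_k\le-\int_0^ke^{t-k}\,\partial_tW_k\,dt\le h_k+e^{-k}.$$
Also $h_k$ vanishes near $X_k$, and $h_k=1-e^{-k}$ on $\{m\ge R_k\}$.

Hence $F(\mu)=1+\sum_kh_k(\mu(V),\mu)$ is a finite sum on each $K_R$ and has bounded sublevel sets. Since $\sum_ke^{-k}<1$, (2.3) gives $\mathcal GF\le F$.

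**Necessity in (ii).** Take $\rho$ and $(r_k)$ from Lemma 2.9. For $k\in\mathbb Z$, choose $T_k\ge1$ such that trajectories from $\{\rho\le r_{k+1}\}$ lie in $\{\rho<r_k\}$ at time $T_k$. Lemma 2.10 applies to
$$\begin{aligned}A&=\big(\{0\}\times\{\rho\le r_{k+1}\}\big)\cup\big([0,T_k]\times\{\rho\le r_{k-1}\}\big),\\ B&=\big(\{T_k\}\times\{\rho\ge r_k\}\big)\cup\big([0,T_k]\times\{\rho\ge r_{k+2}\}\big).\end{aligned}$$
Let $W_k$ be the barrier, and put $h_k=\int_0^{T_k}e^{-t}W_k(t,\cdot)\,dt$. Then $h_k$ vanishes near $\{\rho\le r_{k-1}\}$, and $h_k=1-e^{-T_k}\ge\frac12$ on $\{\rho\ge r_{k+2}\}$. Integration by parts gives
$$\bar{\mathcal G}h_k+h_k\le W_k(0,\cdot)-e^{-T_k}W_k(T_k,\cdot)\le\mathbf 1_{\{\rho>r_{k+1}\}}-e^{-T_k}\mathbf 1_{\{\rho\ge r_k\}}.\tag{2.6}$$

Starting from $c_0=1$ and proceeding in both directions, choose $c_k>0$ such that
$$c_{k-1}\le\tfrac12e^{-T_k}c_k\ \ (k\in\mathbb Z),\qquad c_k[h_k]_{|k|}\le2^k\ \ (k<0),\qquad c_k\ge2r_{k+3}\ \ (k>0).$$
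Here $[h_k]_R$ refers to the cylindrical functional $h_k(\mu(V),\mu)$. Put
$$F(\mu)=\sum_{k\in\mathbb Z}c_k\,h_k(\mu(V),\mu).$$
On a given $K_R$, the terms with large positive $k$ vanish together with their derivatives. So $F$ is a moment functional.

It vanishes exactly where $\rho=0$, that is, on $\mathcal A$. If $r_{k+2}\le\rho<r_{k+3}$ with $k>0$, then $F\ge c_k/2\ge\rho$. Hence $F(\mu)\ge\mu(V)-R_*-r_3$.

If $r_j\le\rho<r_{j+1}$, then (2.3) and (2.6) give
$$\mathcal GF+F\le\sum_{k<j}c_k-e^{-T_j}c_j\le2c_{j-1}-e^{-T_j}c_j\le0.$$
Where $\rho=0$, all terms vanish together with their derivatives. This proves (2.1).

**Necessity in (iii).** Each point of $\mathcal A$ is reached at arbitrarily late times by solutions starting in a fixed bounded set. Ergodicity therefore gives $\mathcal A=\{\mu_*\}$, and (ii) applies. ∎

## 3 Uniqueness

### 3.1 Assumptions and Results

By *pathwise uniqueness* we mean the following. Two weak solutions to (1.1) with locally bounded $V$-moments, on the same filtered space, with the same Wiener process and the same initial value, coincide.

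A pair of solutions driven by the same noise is itself a McKean–Vlasov process on $D\times D$. If $\gamma$ has marginals $\gamma^1,\gamma^2$, the coefficients are
$$\tilde b(x,y,\gamma)=\begin{pmatrix}b(x,\gamma^1)\\ b(y,\gamma^2)\end{pmatrix},\qquad\tilde\sigma(x,y,\gamma)=\begin{pmatrix}\sigma(x,\gamma^1)\\ \sigma(y,\gamma^2)\end{pmatrix}.$$
They inherit Assumptions 2.1 and 2.2, with weight $V(x)+V(y)$ and with
$$\tilde\theta=\theta(\gamma^1)+\theta(\gamma^2),\qquad\tilde\lambda=\min\{\lambda(\gamma^1),\lambda(\gamma^2)\}.$$
Write $\tilde K_R$ and $\tilde{\mathcal G}$ for the corresponding moment balls and generator.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold. Pathwise uniqueness holds if and only if, for all $R$ and $T$, there is a time dependent moment functional $F\ge0$ such that, on $[0,T]\times\tilde K_R$,*
$$\partial_tF+\tilde{\mathcal G}F\le0,\qquad F(t,\gamma)=0\iff\gamma(\{x=y\})=1.$$

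*Proof.* Suppose such functionals exist. On $[0,T]$, the joint law $\gamma_t$ of two solutions stays in some $\tilde K_R$. If their initial values agree, Lemma A.1 gives $F(t,\gamma_t)\le F(0,\gamma_0)=0$. So they agree at each time, and by continuity their paths coincide.

Conversely, let $Z\subset\tilde K_R$ be the compact set of measures carried by the diagonal. By Lemma A.2, a solution of the coupled equation (1.2) starting in $Z$ is the joint law of two solutions to (1.1) with the same noise and initial value. Pathwise uniqueness shows that it stays on the diagonal.

The local version of Lemma 2.10 therefore applies to
$$A=[0,T]\times Z,\qquad B=[0,T]\times\{\gamma\in\tilde K_R:\mathsf d(\gamma,Z)\ge1/k\}.$$
Let $W_k$ be the barriers. Take $F=\sum_kc_kW_k$ with $c_k>0$ sufficiently small. ∎

The integrated uniqueness condition of [HSS, Assumption 3.2] corresponds to the linear functional $F(t,\gamma)=e^{-\int_0^th}\,\gamma(\bar v(x-y))$. Theorem 3.1 says that their criterion becomes necessary once nonlinear functionals of the coupling are admitted.

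### 3.2 An Example

**Example 3.2.** For $dx_t=\sqrt{|x_t|}\,dw_t$, our assumptions hold with $V=1+x^2$, and pathwise uniqueness holds by [YW]. So the functionals of Theorem 3.1 exist.

Suppose that $F(\gamma)=\gamma(\bar v(x-y))$ satisfied $\tilde{\mathcal G}F\le CF$, with $C>0$ and $\bar v\in C^2$ nonnegative and vanishing only at zero. Taking $\gamma=\delta_{(x,0)}$ gives $x\bar v''(x)\le2C\bar v(x)$ for $x>0$.

Put $g(x)=\sup_{0<s\le x}\bar v(s)/s$. Since $\bar v(0)=\bar v'(0)=0$, integration gives $g(x)\le2Cx\,g(x)$. So $\bar v$ vanishes on $(0,1/(2C))$, a contradiction.

## 4 Invariant Measures

We first describe the recurrent dynamics in a moment ball. Call $\nu\in K_R$ *chain recurrent* if, for all $\varepsilon,T>0$, there are solutions $\mu^1,\dots,\mu^\ell$ on $[0,T]$, with values in $K_R$, such that
$$\mathsf d(\nu,\mu_0^1)<\varepsilon,\qquad\mathsf d(\mu_T^j,\mu_0^{j+1})<\varepsilon\ \ (j<\ell),\qquad\mathsf d(\mu^\ell_T,\nu)<\varepsilon.$$
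The next result is an analogue of Conley's theorem [Con].

**Theorem 4.1 (Free energy).** *Let Assumption 2.1 hold. For every $R$ there is a moment functional $F$, not involving $\mu(V)$, such that $\mathcal GF\le0$ on $K_R$ and $\mathcal GF<0$ at every point of $K_R$ that is not chain recurrent.*

*Proof.* Let $\nu$ fail the definition for some $\varepsilon$ and $T$. Let $E$ be the set of endpoints $\mu_T^\ell$ of all chains satisfying the first two inequalities. Then $\mathsf d(\nu,E)\ge\varepsilon$. In $K_R$, put
$$A_0=\{\mathsf d(\cdot,E\cup\{\nu\})\le\varepsilon/2\},\qquad B_0=\{\mathsf d(\cdot,E)\ge\varepsilon/2\}.$$
These sets cover $K_R$, and their intersection is a neighbourhood of $\nu$. A solution in $K_R$ that starts in $A_0$ lies in $E$ at time $T$.

So the local version of Lemma 2.10 gives a barrier $W$ for $\{0\}\times A_0$ and $\{T\}\times B_0$. The cylindrical functional $h=\int_0^TW(t,\cdot)\,dt$ satisfies
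$$\mathcal Gh\le W(0,\cdot)-W(T,\cdot)\le-\mathbf 1_{A_0\cap B_0}.$$
Countably many such neighbourhoods cover the points that are not chain recurrent. Sum the corresponding functionals with small positive weights. ∎

We turn to stationary solutions. Assumption 2.2 is not needed for the next theorem. Let $\mathcal P_c$ denote the compactly supported probability measures on $D$.

**Assumption 4.2 (Coercive Lyapunov functional).** There are $F:\mathcal P_c\to\mathbb R$ and $f:\mathcal P_c\times D\to\mathbb R$ with
$$F(\nu)-F(\mu)=\int_0^1(\nu-\mu)\big(f(\mu+s(\nu-\mu),\cdot)\big)\,ds.$$
For each compact $Q\subset D$, the functions $f,\partial_xf,\partial_x^2f$ are continuous on $\mathcal P(Q)\times D$. With $\mathcal GF$ given by (1.3), the following hold on $\mathcal P_c$.

(a) $F$ is bounded on bounded sets and has bounded sublevel sets.

(b) $\mathcal GF\le C$ everywhere, and $\mathcal GF\le-1$ outside some $K_{R_0}$.

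(c) For some $x_*\in D$, we have $f(\mu,x)-f(\mu,x_*)\to\infty$ as $V(x)\to\infty$, uniformly for $\mu$ in bounded sets.

Condition (b) follows from (1.4) with $m_1<0$. Condition (c) says that moving distant mass to $x_*$ lowers $F$. It is automatic for $F(\mu)=\mu(V)$.

**Theorem 4.3.** *Under Assumptions 2.1 and 4.2 there is $\mu_*\in\mathcal P_V$ with $\mu_*(L_{\mu_*}\varphi)=0$ for all $\varphi\in C_c^2(D)$.*

If Assumption 2.2 holds, Lemma A.2 then gives a weak solution to (1.1) with constant law $\mu_*$. So does [Tr] if $D=\mathbb R^d$ and $|b|+|\sigma|^2$ is $\mu_*$-integrable.

We use the following theorem of Horn [Ho, Theorem 6]. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ relatively open in $S_2$. Let $S$ be a continuous map from $S_2$ into the space. Suppose that $S^j(S_1)\subset S_2$ for all $j$, and that $S^j(S_1)\subset S_0$ for all large $j$. Then $S$ has a fixed point in $S_0$.

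*Proof of Theorem 4.3.* Stopping mass at the boundary of a subdomain need not preserve an integrated inequality. We restart that mass at $x_*$ instead.

Assume $R_0\ge V(x_*)$ and $C\ge0$. Using (a), choose in turn
* $\alpha=1+\sup_{K_{R_0}}F$;
* $R_1\ge R_0$ with $\{F\le\alpha\}\subset K_{R_1}$;
* $\beta\ge\alpha$ with $F\le\beta$ on $K_{R_1+1}$;
* $R_2\ge R_1+1$ with $\{F\le\beta\}\subset K_{R_2}$.

By (c),
$$M_k:=\inf\big\{f(\nu,x)-f(\nu,x_*):V(x)\ge k,\ \nu\in K_{R_2+1}\cap\mathcal P_c\big\}\to\infty.$$
Fix $k\ge V(x_*)$ with $M_k>0$, and put $Q=\{V\le k+1\}$. Let $\kappa:D\to[0,1]$ be continuous, equal to $0$ on $\{V\le k\}$ and to $1$ on $\{V\ge k+1\}$.

For $\mu\in\mathcal P(Q)$, let $\mu'$ be the law of
$$x+h\,b(x,\mu)+\sqrt h\,\sigma(x,\mu)\,\epsilon,$$
where $x\sim\mu$ and $\epsilon$ is independent and uniform on $\{-1,1\}^{d'}$. For small $h$, the measure $\mu'$ is supported in $\{V\le k+2\}$. Define
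$$S\mu=(1-\kappa)\mu'+\mu'(\kappa)\,\delta_{x_*}.$$
This is a continuous map of $\mathcal P(Q)$ into itself.

Taylor's formula gives $\mu'(\varphi)-\mu(\varphi)=h\,\mu(L_\mu\varphi)+o(h)$. The error is uniform in $\mu$ and in $\varphi$ ranging over a compact subset of $C^2(\{V\le k+2\})$. The functions $f(\mu+s(\mu'-\mu),\cdot)$ form such a family, and they tend to $f(\mu,\cdot)$ in $C^2$, uniformly, as $h\to0$. Hence
$$F(\mu')=F(\mu)+h\,\mathcal GF(\mu)+o(h).$$

If $\mu\in K_{R_2}$ and $h$ is small, the segment from $\mu'$ to $S\mu$ lies in $K_{R_2+1}$. Therefore $F(S\mu)-F(\mu')\le-M_k\,\mu'(\kappa)$. For small $h$ we conclude that
$$F(S\mu)\le F(\mu)+h\,\mathcal GF(\mu)+\tfrac h2-M_k\,\mu'(\kappa),\qquad\mu\in K_{R_2}\cap\mathcal P(Q).\tag{4.1}$$

Take $(C+1)h\le1$. By (b), $F(S\mu)\le\max\{\alpha,F(\mu)-h/2\}$ on this set. So $S$ preserves $\{F\le\beta\}$, and all its high iterates map this set into $\{F\le\alpha\}$.

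The set $\mathcal P(Q)$ is affinely homeomorphic to a compact convex subset of $\ell^2$, and $\mu(V)$ is continuous on it. Horn's theorem applies to its subsets
$$S_0=\{\mu(V)\le R_1\},\qquad S_1=\{\mu(V)<R_1+1\},\qquad S_2=\{\mu(V)\le R_2\}.$$
We obtain $\mu\in K_{R_1}$ with $S\mu=\mu$.

At this fixed point, (4.1) gives $\mu'(\kappa)\le(C+1)h/M_k$. Testing $S\mu=\mu$ against $\varphi\in C_c^2(D)$ and dividing by $h$ yields
$$|\mu(L_\mu\varphi)|\le\frac{2(C+1)\|\varphi\|_\infty}{M_k}+o(1)\qquad(h\to0).$$
Let $h\to0$ and then $k\to\infty$, along subsequences converging in $K_{R_1}$. The limit is the required $\mu_*$. ∎

**Corollary 4.4.** *Let Assumptions 2.1 and 2.2 hold with $\lambda>0$. If the equation is dissipative, then (1.1) has a weak solution with constant law.*

*Proof.* Take $F$ from Theorem 2.6(ii). Let $\zeta$ be smooth, with $0<\zeta'(m)\le(1+\max_{K_m}\theta)^{-1}$ for $m\ge\inf V$. Then $\tilde F=F+\zeta(\mu(V))$ satisfies
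$$\mathcal G\tilde F\le1-F\le1+C-\mu(V).$$
On $K_R$, its linear derivative is a multiple of $V$, with coefficient bounded above and away from zero, plus a uniformly bounded function. So Assumption 4.2 holds. Apply Theorem 4.3 and Lemma A.2. ∎

**Example 4.5.** For (1.5), take $V=1+|x|^4$ and write $m_p=\mu(|x|^p)$. If $m_2\le1.1$, then
$$\mathcal Gm_2\ge2m_2(1-m_2)-\tfrac d2\sqrt{m_2}+d\ge\tfrac14.$$
For all $\mu\in\mathcal P_c$ we have $\mathcal Gm_4\le4(1-m_2)m_4+C(1+m_4^{3/4})$.

Let $\psi$ be smooth, positive and nonincreasing, with $\psi'=-20\psi$ on $[0,1.05]$ and $\psi'=0$ on $[1.1,\infty)$. Put $F=\psi(m_2)\,m_4$. Treating the cases $m_2\le1.05$ and $m_2\ge1.05$ separately, we obtain
$$\mathcal GF\le\psi(m_2)\big(-\tfrac15m_4+C(1+m_4^{3/4})\big).$$
The derivative $f=\psi(m_2)|x|^4+\psi'(m_2)\,m_4|x|^2$ satisfies (c). So (1.5) has a stationary solution.

## 5 Particle Approximation

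Let $w^1,\dots,w^N$ be independent Wiener processes, and consider any weak solution of
$$dx^i_t=b(x^i_t,\mu^N_t)\,dt+\sigma(x^i_t,\mu^N_t)\,dw^i_t,\qquad\mu_t^N=\frac1N\sum_{i=1}^N\delta_{x^i_t}.\tag{5.1}$$
Put $\tau_R=\inf\{t:\mu_t^N(V)\ge R\}$. Under Assumption 2.1 the coefficients are continuous on $D^N$, so weak solutions exist up to the explosion time $\tau_\infty=\lim_R\tau_R$.

We take deterministic initial points with $\mu_0^N\in K_{R_0}$ and $\mu_0^N\to\mu_0$. By the law of large numbers, this covers almost every independent sample from a law with $\mu_0(V)<R_0$.

### 5.1 Tightness and Long Time Estimates

**Lemma 5.1.** *Let Assumptions 2.1 and 2.2 hold, and let $R>R_0$.*

*(i) The pairs $(\mu^N_{\cdot\wedge\tau_R},\tau_R\wedge T)$ are tight in $C([0,T];K_R)\times[0,T]$. Every limit $(\mu,\tau)$ is almost surely a solution on $[0,\tau]$ starting at $\mu_0$.*

*(ii) Let $E_c$ be the event that $\theta(\mu_t^N)+|\lambda(\mu_t^N)|\le c$ for all $t\le\tau_R\wedge T$. Then $\mathbb P(E_c,\ \tau_R\le T)\le e^{cT}R_0/R$.*

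*(iii) A solution starts from every point of $\mathcal P_V$, and every solution can be continued to a global or an exploding one.*

*Proof.* Before $\tau_R$, the process $\mu_t^N(\varphi_i)$, $i\ge1$, has bounded drift $\mu_t^N(L_{\mu_t^N}\varphi_i)$. Its martingale part has quadratic variation $O(1/N)$. This proves (i).

Stop $e^{-ct}\mu_t^N(V)$ at $\tau_R$, or earlier when $\theta+|\lambda|$ first exceeds $c$. Since $V\ge1$, the result is a nonnegative supermartingale. This proves (ii).

For (iii), take $R=4R_0$ and $c=\max_{K_R}(\theta+|\lambda|)$, and choose $T$ with $e^{cT}\le2$. By (ii), a limit in (i) has $\tau=T$ with probability at least $\frac12$. So solutions exist for a time depending only on $R_0$. A bounded solution on a half-open interval extends to the endpoint, since its moments $\mu_t(\varphi_i)$, $i\geq1$, are Lipschitz. It can then be continued. ∎

**Theorem 5.2.** *Let Assumptions 2.1 and 2.2 hold.*

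*(i) Suppose no solution explodes. Then $\mathbb P(\tau_\infty\le T)\to0$ for every $T$. The processes $\mu^N$ are tight in $C([0,T];\mathcal P(D))$, and their limits are solutions starting at $\mu_0$. If that solution is unique, $\mu^N$ converges to it in probability.*

*(ii) Suppose that $\lambda>0$, that the equation is dissipative, and that $|\sigma^*\partial_xV|^2\le c_RV$ on $D\times K_R$ for each $R$. Let $F$ be given by Theorem 2.6(ii). There is $c>0$, depending on $R_0$, such that for all $N$, $t$ and $\varepsilon\in(0,1]$,*
$$\mathbb P\Big(\tau_\infty\le t\ \text{ or }\ F(\mu_s^N)>e^{-s}F(\mu^N_0)+\varepsilon\text{ for some }s\le t\Big)\le2(1+t)\,e^{-cN\varepsilon^2}.$$

In (i), the process may be defined arbitrarily on the explosion event. Since $F$ vanishes only on $\mathcal A$, part (ii) shows that the particles reach any neighbourhood of the attractor in a fixed time. They then remain there, with high probability, for a time exponential in $N$.

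*Proof.* (i) By Lemma 2.8, solutions from $K_{R_0}$ remain in some $K_{R_1}$ up to time $T$. Fix $c>\max_{K_{R_1}}(\theta+|\lambda|)$. For every $R>R_1$, Lemma 5.1(i) and the continuity of $\theta,\lambda$ on $K_R$ give $\mathbb P(E_c)\to1$. Thus
$$\limsup_N\mathbb P(\tau_R\le T)\le e^{cT}R_0/R.$$
The constant $c$ does not depend on $R$. Let $R\to\infty$ and use Lemma 5.1(i) again.

(ii) With $C$ as in (2.1), take $R>\sup_{K_{R_0}}F+C+1$. For a cylindrical functional, Itô's formula gives $F(\mu_t^N)$ the drift
$$\mathcal GF(\mu_t^N)+\frac1{2N}\sum_{i,j}\partial_{ij}G\;\mu_t^N\big(\sigma^*\partial_x\varphi_i\cdot\sigma^*\partial_x\varphi_j\big).$$
Before $\tau_R$, the last average is at most a constant times $a_ia_j$. This follows from the Cauchy–Schwarz inequality and the hypothesis on $\sigma^*\partial_xV$. We may therefore sum over the series defining $F$. Up to $\tau_R$ we get
$$dF(\mu_t^N)\le\big(-F(\mu_t^N)+C_1/N\big)\,dt+dM_t,\qquad d\langle M\rangle_t\le(C_1/N)\,dt,$$
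and hence
$$F(\mu_s^N)\le e^{-s}F(\mu_0^N)+\frac{C_1}N+e^{-s}\int_0^se^r\,dM_r.$$

For each integer $j\ge0$, the exponential martingale inequality gives
$$\mathbb P\Big(\sup_{s\le j+1}\int_0^{s\wedge\tau_R}e^r\,dM_r\ge\tfrac\varepsilon2e^j\Big)\le\exp\Big(-\frac{N\varepsilon^2}{4e^2C_1}\Big).$$
Let $\varepsilon\ge2C_1/N$. Outside the union of these events over $j\le t$, the asserted bound on $F$ holds up to $\tau_R\wedge t$. By (2.1) and the choice of $R$, it forces $\tau_R>t$.

For $\varepsilon<2C_1/N$, the claim is trivial once $c$ is small. ∎

### 5.2 A Counterexample

The Lyapunov condition of [HSS] cannot replace our assumptions in Theorem 5.2, even in its pointwise form. The function $v$ below is finite and smooth at compactly supported measures, which is where that condition is imposed. Like the fourth moment used in [HSS, Section 1.2], it may be infinite at other measures.

**Theorem 5.3.** *There is an equation (1.1) on $\mathbb R^3$, with $\sigma=I$ and $x_0=0$, that has the following properties.*

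*(i) It satisfies the pointwise Lyapunov condition of [HSS] with $m_1=-1$, together with their continuity, local boundedness and integrated growth conditions.*

*(ii) It has a unique strong solution, and so does (5.1) for every $N$.*

*(iii) For every $t>0$, we have $|x^1_t|\to\infty$ in probability as $N\to\infty$.*

*Proof.* Write $x=(z,u)\in\mathbb C\times\mathbb R$. Put
$$q_k(\mu)=\mu(z^k),\qquad g=\sum_{k\ge1}\frac{|q_k|^2}{\sqrt{k!}},\qquad\Phi=\sum_{k\ge1}\frac{k\,|q_k|^2}{\sqrt{k!}}.$$
Where a moment is undefined or the last series diverges, set $\Phi=\infty$ and $g=0$. Consider
$$dz_t=-z_t\,dt+dw_t,\qquad du_t=\big(-u_t+g(\mathscr L(x_t))\big)\,dt+dw'_t,$$
where $w$ and $w'$ are independent planar and scalar Wiener processes.

(i) Let $V=e^{\sqrt{1+|z|^2}}+u^2$ and $v=V+\Phi^2$. Since $z^k$ is harmonic, $\mathcal Gq_k=-kq_k$, and so $\mathcal G\Phi\le-2\Phi$. Also $L_\mu V\le C-V+g^2$ and $g\le\Phi$. For compactly supported $\mu$ we conclude that
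$$L_\mu V(x)+\mathcal G(\Phi^2)(\mu)\le C-v(x,\mu),$$
which is the pointwise condition.

On a set where $\mu(V)+\Phi(\mu)^2$ is bounded, each $q_k$ is weakly continuous. The terms of $g$ with $k>K$ sum to at most $\Phi/K$. So $g$ is continuous on such sets. The boundedness and growth conditions follow from $g\le1+\Phi^2$.

(ii) The equation for $z$ is autonomous, and $g$ depends only on the law of $z$. That law is rotation invariant, so $g(\mathscr L(x_t))=0$ and $x$ is an Ornstein–Uhlenbeck process.

In (5.1), the $z^i$ are independent Ornstein–Uhlenbeck processes. The function $g(\mu^N)$ is continuous in them, and the equations for the $u^i$ are linear.

(iii) Fix $r>0$, and let $s=1-e^{-2r}$ and $Z=\max_i|z^i_r|$. The variables $|z_r^i|^2$ are exponential with mean $s$. Hence $Z^2\ge\frac s2\log N$ with probability tending to one.

Condition on all the moduli, and on all the arguments except that of the largest point. Then $Nq_k(\mu_r^N)$ is uniformly distributed on a circle of radius $Z^k$. Consequently $|q_k(\mu_r^N)|\ge N^{-2}Z^k$ with probability at least $1-1/N$.

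Take $k=\lceil\log N\rceil$ and use $k!\le k^k$. With probability tending to one,
$$g(\mu^N_r)\ge N^{-4}\Big(\frac{s\log N}{2\sqrt k}\Big)^k,$$
and the right side tends to infinity.

Thus $g(\mu_r^N)\to\infty$ in probability for every $r>0$. Since $g\ge0$, bounded convergence applied to truncations of $g$ gives
$$\int_0^te^{r-t}g(\mu_r^N)\,dr\to\infty\quad\text{in probability}.$$
This integral differs from $u_t^1$ by a Gaussian variable whose law does not depend on $N$. ∎

## Appendix A. Chain Rule and Superposition

Assumptions 2.1 and 2.2 hold throughout.

**Lemma A.1.** *Along any solution, and for any moment functional $F$,*
$$F(\mu_t)\le F(\mu_s)+\int_s^t\mathcal GF(\mu_r)\,dr,\qquad s\le t,$$
*with the additional term $\partial_tF$ in the integrand if $F$ depends on time. If $m$ solves (2.2) and $\mu_s(V)\le m_s$, then $\mu_t(V)\le m_t$ for $t\ge s$.*

*Proof.* Let $\zeta_n$ be smooth, concave and nondecreasing, equal to the identity on $[0,n]$ and constant on $[n+1,\infty)$. Up to a constant, $\zeta_n(V)$ is a test function. Moreover,
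$$L_{\mu_r}\zeta_n(V)\le\zeta_n'(V)\,L_{\mu_r}V\le cV$$
on compact time intervals. Fatou's lemma gives
$$\mu_t(V)\le\mu_s(V)+\int_s^t\mu_r(L_{\mu_r}V)\,dr.$$
In particular the integral is finite, and $\mu_t(V)$ is its primitive minus a nondecreasing function. The comparison with $m$ follows from Assumption 2.2 and an integrating factor.

For cylindrical $F$, apply the chain rule for functions of bounded variation. The nondecreasing part contributes nonpositively, because $\partial_0G\ge0$. The general case follows by summation. ∎

**Lemma A.2.** *Every solution on $[0,T]$ is the marginal flow of a weak solution to (1.1) with continuous paths in $D$.*

*Proof.* We use Figalli's theorem [Fi, Theorem 2.6]. For bounded Borel coefficients on a Euclidean space, it represents every weakly continuous probability solution of the linear forward equation as the marginal flow of a solution of the martingale problem.

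Let $(\chi_j)$ be a locally finite smooth partition of unity on $D$ with compact supports. Put
$$\Psi_J(x)=\sum_{j\le J}\epsilon_j\,\chi_j(x)\,(1,x)\in\mathbb R^{1+d}.$$
Choose $\epsilon_j>0$ so small that $\Psi_J$, $(\partial_x\Psi_J)\sigma(\cdot,\mu_t)$ and $L_{\mu_t}\Psi_J$ converge uniformly on $[0,T]\times D$.

The limit $\Psi$ is a smooth embedding, with left inverse $(y_0,y)\mapsto y/y_0$. The closure of $\Psi(D)$ is contained in $\Psi(D)\cup\{0\}$.

Test (1.2) with $\varphi\circ\Psi_J-\varphi(0)$ and let $J\to\infty$. We find that $\Psi_\#\mu_t$ solves a linear forward equation with bounded Borel coefficients. Let $y$ be the process given by Figalli's theorem. Its paths are continuous and lie in the closure of $\Psi(D)$.

Until $y$ reaches $0$, the process $x=\Psi^{-1}(y)$ solves the local martingale problem for $L_{\mu_t}$. By Assumption 2.2, $e^{-ct}V(x_t)$ is a nonnegative local supermartingale for some $c$. Since $V(x_t)$ would tend to infinity if $y$ reached $0$, this almost surely does not happen.

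So $x$ stays in $D$ and has marginals $\mu_t$. Martingale representation, on an extension of the probability space if necessary, gives (1.1). ∎
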